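\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rmk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Rb}{\widetilde{\mathrm{Ra}}}
\newcommand{\Pn}{\mathrm{Pr}}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\newcommand{\hk}{\hat{\mathbf k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp Large Prandtl Number Asymptotics\\ for Convection Driven by Five Random Modes}
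\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Boussinesq equations between no-slip plates, heated from below and by a white in time source in the bulk. F\"oldes, Glatt-Holtz and Richards proved that stationary states converge at some small algebraic rate as the Prandtl number $\Pn$ tends to infinity. They assumed a uniform exponential moment bound and a number of forced modes that grows with the Rayleigh numbers. We show that five fixed modes suffice at all Rayleigh numbers and that the moment bound holds for every stationary Leray solution. We also find the exact rates. The Wasserstein distance to the limit is bounded above and below by multiples of $\Pn^{-1/2}$ for the joint law of velocity and temperature, and of $\Pn^{-1}$ for the temperature alone. Smooth observables, including the Nusselt number, converge with error $O(\Pn^{-1})$.

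The mixing result rests on a verification of H\"ormander's condition in the presence of no-slip walls. The rates come from a corrector for the temperature and a Gaussian approximation of the fast part of the velocity.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In very viscous convecting fluids, such as the earth's mantle, inertia is usually dropped from the equations of motion. The flow can be chaotic, so this approximation should be judged by its effect on long time statistics. We determine the size of that effect for the stochastic Boussinesq system
\begin{align}
&\frac1{\Pn}(\partial_tu+u\cdot\nabla u)-\Delta u=\nabla p+\Ra\,\hk T,\qquad \nabla\cdot u=0,\label{B1}\\
&dT+u\cdot\nabla T\,dt=\Delta T\,dt+\sum_{j=1}^N\sigma_j\,dW^j,\label{B2}
\end{align}
posed for $(x,z)\in\mathcal D=(\mathbb R/\ell\mathbb Z)^2\times(0,1)$ with
\[
u|_{z=0}=u|_{z=1}=0,\qquad T|_{z=0}=\Rb,\qquad T|_{z=1}=0.
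\]
Here $\hk=(0,0,1)$, $\Pn$ is the Prandtl number, and $\Ra,\Rb>0$ are the Rayleigh numbers of \cite{FGR}. The $W^j$ are finitely many independent Brownian motions. The $\sigma_j$ are smooth, vanish on the plates, and satisfy $\sum_j\|\sigma_j\|_{L^2}^2=1$. The \emph{infinite Prandtl system} couples \eqref{B2} to
\begin{equation}\label{B0}
-\Delta u=\nabla p+\Ra\,\hk T,\qquad\nabla\cdot u=0.
\end{equation}
We write $u=MT$ for the solution of \eqref{B0}, and set $LT=(MT,T)$ and $\Pi(u,T)=T$.

\subsection*{Overview of the Results}

F\"oldes, Glatt-Holtz and Richards \cite{FGR} take the $\sigma_j$ to be the first $N$ eigenfunctions of the Laplacian, with $N\ge N(\Ra,\Rb)$. They show that the infinite Prandtl system has a unique invariant measure $\mu_\infty$. They also show that stationary states with uniform exponential moments converge to $L\mu_\infty$ at a rate $\Pn^{-q}$, for a small $q=q(\Ra,\Rb)>0$. Their noise must reach every unstable direction, so $N(\Ra,\Rb)$ diverges in the turbulent regime.

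We assume only that the span of the $\sigma_j$ contains the five functions
\begin{equation}\label{five}
\sin\pi z,\qquad \sin\pi z\,\cos\frac{2\pi x_i}{\ell},\qquad \sin\pi z\,\sin\frac{2\pi x_i}{\ell}\qquad(i=1,2).
\end{equation}
For the first $N$ eigenfunctions this holds once $N\ge4+\lfloor(1+4/\ell^2)^{1/2}\rfloor$, which means $N\ge5$ if $\ell>2/\sqrt3$. Our main result is as follows; Theorem~\ref{thm:main} gives the precise form.

\begin{Thm}\label{thm:intro}
Let $\ell,\Ra,\Rb>0$ be arbitrary, and suppose that the modes \eqref{five} are forced. Then the infinite Prandtl system has a unique invariant measure $\mu_\infty$, which is exponentially mixing and has full support. Let $\mu_{\Pn}$ be the law of any stationary weak solution of \eqref{B1}--\eqref{B2} that obeys Leray's energy inequality. In the Wasserstein metrics $\tilde\rho,\rho$ of \cite{FGR}, for all large $\Pn$,
\[
\frac c{\sqrt{\Pn}}\le\tilde\rho(\mu_{\Pn},L\mu_\infty)\le\frac C{\sqrt{\Pn}},\qquad
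\frac c{\Pn}\le\rho(\Pi\mu_{\Pn},\mu_\infty)\le\frac C{\Pn}.
\]
For every $C^2$ observable $\phi$ with polynomially growing derivatives,
\[
\Big|\int\phi\,d\mu_{\Pn}-\int\phi\circ L\,d\mu_\infty\Big|\le\frac{C_\phi}{\Pn},
\]
and this order is attained by a quadratic observable. The constants depend neither on $\Pn$ nor on the choice of $\mu_{\Pn}$.
\end{Thm}

The Nusselt number, normalized as in \cite{FGR}, is $\mathrm{Nu}_{\Pn}=1+|\mathcal D|^{-1}\int\int_{\mathcal D}u_3T\,dx\,dz\,d\mu_{\Pn}$. Its limiting value $\mathrm{Nu}_\infty$ is defined by $L\mu_\infty$. Convergence was proved in \cite{FGR} in two dimensions with all modes forced, and was stated without a rate.

\begin{Cor}\label{cor:Nu}
In the setting of Theorem~\ref{thm:intro}, $|\mathrm{Nu}_{\Pn}-\mathrm{Nu}_\infty|\le C/\Pn$ for all $\Pn\ge1$.
\end{Cor}

Without noise, Wang obtained finite time error estimates \cite{W04} and upper semicontinuity of stationary statistics \cite{W08}. Unique ergodicity for no-slip convection was first proved in \cite{FGRW}, again with many forced modes. F\"oldes and Shirikyan \cite{FS} proved mixing at infinite Prandtl number for a bounded, infinite-dimensional noise of large amplitude supported near the bottom plate. A fixed number of forced temperature modes was treated in \cite{FGRT}, following \cite{HM06}, but on the two-dimensional torus.

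\subsection*{Methods of Proof}

As in \cite{HM08,FGR}, a contraction estimate for the limit system reduces the problem to a finite time interval. The new work lies in proving these two ingredients.

With no-slip walls, the interaction of two eigenfunctions generally involves infinitely many others, so the usual induction over Fourier modes is unavailable. We use instead that, at each horizontal wave number, interaction with $\sin\pi z$ is a compact self-adjoint operator for a suitable inner product. A sum of squares identity shows that $\sin\pi z$ is a cyclic vector for this operator. A growth argument in the complex plane then carries density from one wave number to the next.

The passage from H\"ormander's condition to mixing uses known ideas. Irreducibility is proved by the convexification method of \cite{AS,GHM}; the additional point here is that heat fluxes of one sign already produce all horizontally uniform forces in $H^{-1}$. Nondegeneracy of the Malliavin derivative follows from the quadratic variation argument of \cite{MP}. The principle that dense range and compactness suffice for mixing appears in \cite{KNS} for bounded noise and in \cite{LLL,LL} for Brownian noise. We prove the version needed for the metric of \cite{FGR}.

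The defect $u-MT$ is, to leading order, a fast Ornstein--Uhlenbeck process of size $\Pn^{-1/2}$. It is also $\Pn^{-1}$ times a time derivative, up to a quadratic term of order $\Pn^{-1}$. Integrating by parts in time therefore shows that it changes the temperature only by $O(\Pn^{-1})$.

\subsection*{Organization of the Paper}

Section~\ref{s:prelim} gives the setting and the precise statements, and Section~\ref{s:red} the reduction to finite time. Section~\ref{s:mix} proves the contraction and Section~\ref{s:fin} the finite time estimates. Section~\ref{s:obs} treats observables and lower bounds. Moment and gradient estimates are proved in the appendices.

\section{Mathematical Setting and Main Results}\label{s:prelim}

We assume throughout that the modes \eqref{five} are forced. Put $\eps=1/\Pn\in(0,1]$, $\theta=T-\Rb(1-z)$ and $\sigma W=\sum_j\sigma_jW^j$. Constants may depend on $\ell,\Ra,\Rb,\sigma$, but never on $\eps$.

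\subsection{Functional Setting}

Let $H=L^2(\mathcal D)$, with norm $\|\cdot\|$ and inner product $\la\cdot,\cdot\ra$. Let $V=H_0^1(\mathcal D)$, with dual $V'$, and let $\XX=V\cap C^\infty(\overline{\mathcal D})$. Denote by $H_1$ the divergence free $L^2$ fields with zero normal trace, and put $V_1=H_1\cap V^3$. Let $\mathcal P$ be the Leray projector and $A$ the Stokes operator. Subscripts $t$ and $\omega$ indicate function spaces in time and on the probability space. Set
\begin{gather*}
M\theta=\Ra\,A^{-1}\mathcal P(\theta\hk),\qquad G\theta=(M\theta)_3,\qquad Q(\theta)=M\theta\cdot\nabla\theta,\\
B(\theta,\psi)=M\theta\cdot\nabla\psi+M\psi\cdot\nabla\theta,\qquad F(\theta)=\Delta\theta+\Rb\,G\theta-Q(\theta).
\end{gather*}
Note that $B(\XX,\XX)\subset\XX$. If $f=f(z)$, then $Mf=0$ and $\la u_3,f\ra=0$ for all $u\in H_1$. The full system becomes
\begin{equation}\label{full}
\eps\big(\partial_tu+\mathcal P(u\cdot\nabla u)\big)+A(u-M\theta)=0,\qquad
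d\theta=(\Delta\theta-u\cdot\nabla\theta+\Rb\,u_3)\,dt+\sigma\,dW,
\end{equation}
and the limit system is
\begin{equation}\label{lim}
d\theta=F(\theta)\,dt+\sigma\,dW.
\end{equation}
Since $M:H\to H^2\subset L^\infty$ is bounded,
\begin{equation}\label{bil}
\|M\theta\cdot\nabla\psi\|\le C\|\theta\|\|\nabla\psi\|,\qquad\|M\theta\cdot\nabla\psi\|_{V'}\le C\|\theta\|\|\psi\|.
\end{equation}
It is standard from these bounds that \eqref{lim} is pathwise well posed in $C_tH\cap L^2_tV$, also with an added force $h\in L^2_tV'$. The solution is a $C^1$ function of $\theta_0\in H$, $h$ and the continuous path $W$; compare \cite[Proposition 2.1]{FGR}. We write $P_t$ for the Markov semigroup. We often use the following bound for the Dirichlet heat equation $\partial_t\vartheta-\Delta\vartheta=g$:
\begin{equation}\label{heat}
\|\vartheta-e^{t\Delta}\vartheta(0)\|_{H^1_tH\cap C_tV\cap L^2_tH^2}\le C\|g\|_{L^2_tH}.
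\end{equation}

A \emph{stationary solution} of \eqref{full} is an adapted process $(u,\theta)$, on some stochastic basis carrying $W$, with the following properties. Its paths are weakly continuous in $H_1\times H$, lie in $L^2_{loc}([0,\infty);V_1\times V)$, and solve \eqref{full} weakly. The law $\mu_\eps$ of $(u(t),\theta(t))$ does not depend on $t$. It is a \emph{Leray solution} if, almost surely,
\begin{equation}\label{leray}
\frac\eps2\frac d{dt}\|u\|^2+\|\nabla u\|^2\le\Ra\la\theta,u_3\ra\quad\text{in the sense of distributions.}
\end{equation}

\begin{Prop}\label{prop:mom}
\emph{(i)} Stationary Leray solutions exist for every $\eps\in(0,1]$. There are constants $\eta_1>0$ and $C_t$ such that every one of them satisfies, after a deterministic shift of the time origin,
\begin{equation}\label{mom}
\E\exp\Big(\eta_1\sup_{[0,t]}(\|u\|^2+\|\theta\|^2)+\eta_1\int_0^t(\|\nabla u\|^2+\|\nabla\theta\|^2)\,ds\Big)\le C_t,\qquad t>0.
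\end{equation}
\emph{(ii)} The solution of \eqref{lim} with initial value $\theta_0$ satisfies
\begin{align}
\E\exp(\eta\|\theta(t)\|^2)&\le C\exp(4\eta e^{-3t}\|\theta_0\|^2)&&(0<\eta\le1/4),\label{ly1}\\
\E\exp\Big(\eta\sup_{[0,t]}\|\theta\|^2+\eta\int_0^t\|\nabla\theta\|^2ds\Big)&\le C_t\exp(C\eta\|\theta_0\|^2)&&(\eta>0\text{ small}).\label{ly2}
\end{align}
Every invariant measure of \eqref{lim} integrates $\exp(\|\theta\|^2/4)$.
\end{Prop}

The proof is in Appendix~\ref{a:mom}.

\subsection{Weighted Wasserstein Metrics}

As in \cite{HM08,FGR}, let
\[
\rho_\eta(\theta,\tilde\theta)=\inf_\gamma\int_0^1e^{\eta\|\gamma\|^2}\|\gamma'\|\,ds,\qquad
\tilde\rho_\eta\big((u,\theta),(\tilde u,\tilde\theta)\big)=\|u-\tilde u\|_{H^1}+\rho_\eta(\theta,\tilde\theta),
\]
where $\gamma$ runs over $C^1$ paths in $H$ from $\theta$ to $\tilde\theta$. Then
\begin{equation}\label{comp}
\|\theta-\tilde\theta\|\le\rho_\eta(\theta,\tilde\theta)\le e^{\eta(\|\theta\|^2+\|\tilde\theta\|^2)}\|\theta-\tilde\theta\|.
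\end{equation}
The same symbols denote the associated Wasserstein distances between probability measures with finite first moment. Such a distance is the least expected distance over all couplings. Equivalently, it is the largest difference between the integrals of a $1$-Lipschitz function. Any $C^1$ map on $H$ with polynomially growing derivative is Lipschitz for $\rho_\eta$.

\subsection{Statement of the Results}

For a solution of \eqref{full}, define
\begin{equation}\label{vZ}
v=u-M\theta,\qquad Z(t)=-\int_0^te^{-(t-s)A/\eps}M\sigma\,dW(s).
\end{equation}
Since $M\sigma_j\in D(A)$ and $Z$ is Gaussian, $\|AZ(t)\|_{L^p_\omega H_1}\le C_p\sqrt\eps$ for all $p<\infty$.

\begin{Thm}\label{thm:fin}
Let $(u,\theta)$ be a stationary solution satisfying \eqref{mom}. Let $\theta^0$ solve \eqref{lim} with the same noise and with $\theta^0(0)=\theta(0)$. For each $t_*>0$ there is $C$ such that, for $s,t\in[0,t_*]$,
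\begin{equation}\label{fin1}
\|\theta(t)-\theta^0(t)\|_{L^{9/8}_\omega H}\le C\eps,\qquad
\|\theta(t)-\theta(s)\|_{L^{9/8}_\omega H}\le C(\eps+|t-s|^{1/2}).
\end{equation}
Moreover, there is a deterministic $t_\eps\in[1,2]$ such that $w=v(t_\eps)-Z(t_\eps)$ satisfies
\begin{equation}\label{fin2}
\|w\|_{L^{4/3}_\omega V_1}+\|w\|_{L^4_\omega H_1}\le C\eps.
\end{equation}
\end{Thm}

\begin{Thm}\label{thm:main}
\emph{(i)} For $0<\eta\le1/16$ there are $C,\gamma>0$ such that
\begin{equation}\label{contr}
\rho_\eta(\mu P_t,\tilde\mu P_t)\le Ce^{-\gamma t}\rho_\eta(\mu,\tilde\mu),\qquad t\ge1.
\end{equation}
Equation \eqref{lim} has a unique invariant measure $\mu_0$, and its support is $H$.

\emph{(ii)} Let $\mu_\eps$ be the laws of stationary Leray solutions or, more generally, of stationary solutions satisfying \eqref{mom} with constants independent of $\eps$. For every sufficiently small $\eta>0$ there are $c,C,\eps_0>0$ such that
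\begin{equation}\label{rates}
c\,\eps\le\rho_\eta(\Pi\mu_\eps,\mu_0)\le C\eps,\qquad c\sqrt\eps\le\tilde\rho_\eta(\mu_\eps,L\mu_0)\le C\sqrt\eps.
\end{equation}
The upper bounds hold for $\eps\le1$ and the lower bounds for $\eps\le\eps_0$.

\emph{(iii)} For these measures, and any $\phi\in C^2(H_1\times H)$ whose first two derivatives grow at most polynomially,
\begin{equation}\label{obs}
\Big|\int\phi\,d\mu_\eps-\int\phi\circ L\,d\mu_0\Big|\le C_\phi\,\eps.
\end{equation}
The observable $\la u_3-G\theta,\theta\ra$ vanishes on the range of $L$ and attains this order:
\begin{equation}\label{exact}
\int\la u_3-G\theta,\theta\ra\,d\mu_\eps=-c_*\eps+O(\eps^{3/2}),\qquad c_*=\frac1{2\Ra}\sum_j\|M\sigma_j\|^2>0.
\end{equation}
\end{Thm}

\begin{Rmk}
\emph{(i)} The finite time analysis of \cite{FGR} takes \eqref{mom} as a standing assumption, so the solutions treated there are covered. We say nothing about weak solutions that satisfy neither \eqref{leray} nor \eqref{mom}.

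\emph{(ii)} No mode in \eqref{five} can be dropped from Theorem~\ref{thm:main}(i). Any four of them are fixed by one of the following symmetries of $F$: $x_i\mapsto-x_i$, $x_i\mapsto\ell/2-x_i$, or $\theta\mapsto-\theta(x_1+\ell/2,x_2+\ell/2,1-z)$. If only those four are forced, the fixed subspace carries an invariant measure, and full support fails. We do not decide whether uniqueness alone survives in that case.

\emph{(iii)} We claim no lower bound for $|\mathrm{Nu}_{\Pn}-\mathrm{Nu}_\infty|$ itself.
\end{Rmk}

\section{Reduction to a Finite Time Interval}\label{s:red}

We first deduce the upper bounds from Theorem~\ref{thm:fin} and \eqref{contr}.

\begin{proof}[Proof of the upper bounds in \eqref{rates}]
Choose $t_*\ge1$ so that $P_{t_*}$ contracts $\rho_\eta$ by the factor $1/2$, and put $\nu=\Pi\mu_\eps$. Then
\[
\rho_\eta(\nu,\mu_0)\le\rho_\eta(\nu,\nu P_{t_*})+\tfrac12\rho_\eta(\nu,\mu_0).
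\]
The pair $(\theta(t_*),\theta^0(t_*))$ couples $\nu$ and $\nu P_{t_*}$. For small $\eta$, its exponential factor in \eqref{comp} is bounded in $L^9_\omega$, by \eqref{mom} and \eqref{ly1}. H\"older's inequality and \eqref{fin1} give $\rho_\eta(\nu,\mu_0)\le C\eps$.

The map $L$ is Lipschitz from $\rho_\eta$ to $\tilde\rho_\eta$. Hence, by \eqref{fin2},
\[
\tilde\rho_\eta(\mu_\eps,L\mu_0)\le\tilde\rho_\eta(\mu_\eps,L\nu)+C\rho_\eta(\nu,\mu_0)\le\E\|Z(t_\eps)+w\|_{H^1}+C\eps\le C\sqrt\eps.\qedhere
\]
\end{proof}

\section{Contraction for the Infinite Prandtl System}\label{s:mix}

Fix $\eta\le1/16$. For $\phi\in C^1(H)$ put
\[
\VV(\theta)=e^{\eta\|\theta\|^2},\qquad[\phi]=\sup_H\frac{\|\nabla\phi\|}{\VV},\qquad|\phi|_*=\inf_{a\in\mathbb R}\sup_H\frac{|\phi-a|}{\VV^2}.
\]
Let $J_{s,t}$ be the propagator of the linearized equation $\partial_t\xi=\Delta\xi+\Rb\,G\xi-B(\theta,\xi)$.

\begin{Prop}\label{prop:three}
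\mbox{}
\begin{itemize}
\item[(a)] {\bf Lyapunov bounds.} For $t\ge1$ and $1\le p\le4$, $P_t\VV^p\le C\VV^{p/4}$. For all $p,t,\kappa>0$,
\[
\E\sup_{0\le r\le s\le t}\|J_{r,s}\|^p\le C_{p,t,\kappa}\,e^{\kappa\|\theta_0\|^2}.
\]
The measures $P_1(\theta_0,\cdot)$, $\|\theta_0\|\le R$, are tight for each $R$.
\item[(b)] {\bf Gradient bound.} For every compact $K\subset H$ and $\delta>0$ there is $C_{K,\delta}$ such that
\[
\sup_K\|\nabla P_1\phi\|\le\delta[\phi]+C_{K,\delta}|\phi|_*.
\]
\item[(c)] {\bf Irreducibility.} For all $t>0$ and $\theta_0\in H$, the support of $P_t(\theta_0,\cdot)$ is $H$.
\end{itemize}
\end{Prop}

The first bound in (a) follows from \eqref{ly1}. The second follows from \eqref{ly2}, because \eqref{bil} gives $\|J_{r,s}\|\le\exp\big(C\int_r^s(1+\|\nabla\theta\|)\big)$. For tightness, apply \eqref{heat} to $\theta-\sigma W$ and use \eqref{bil} and \eqref{ly2} to bound $\E\|\nabla\theta(1)\|$. Part (c) is proved in Section~\ref{s:irr} and part (b) in Appendix~\ref{a:grad}. Both rest on Section~\ref{s:hor}.

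\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Clearly $|\phi|_*\le C[\phi]$. By (a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{easy}
|P_t\phi|_*\le C|\phi|_*,\qquad\|\nabla P_t\phi\|\le C_t[\phi]\VV^{1/2}\qquad(t\ge1),
\end{equation}
with $C_t$ locally bounded in $t$. We claim that, for every $\delta>0$,
\begin{equation}\label{DF}
[P_2\phi]\le\delta[\phi]+C_\delta|\phi|_*.
\end{equation}
Outside a large ball the required gradient bound follows from \eqref{easy}. Inside the ball use
\[
\|\nabla P_2\phi(\theta_0)\|\le\E\big(\|\nabla P_1\phi(\theta(1))\|\,\|J_{0,1}\|\big).
\]
By (a) and \eqref{easy}, there is a compact $K$ such that the event $\theta(1)\notin K$ contributes at most $\delta[\phi]/2$. On the complementary event apply (b). This proves \eqref{DF}. Iterating it with $\delta=1/2$ and using \eqref{easy} gives $[P_{2n}\phi]\le C[\phi]$ for all $n$.

Next we show that
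\begin{equation}\label{osc}
\sup_{[\phi]\le1}|P_{2n}\phi|_*\to0\qquad(n\to\infty).
\end{equation}
Let $O_r$ be the open ball of radius $r\le1$ about $0$. The function $P_1(\cdot,O_r)$ is lower semicontinuous, and positive by (c). By tightness, $P_2(\cdot,O_r)$ is therefore bounded below on bounded sets.

Run two independent solutions from $\theta_0$ and $0$. Let $\tau$ be the first $n\ge1$ such that both lie in $O_r$ at time $2n$. Since $P_2\VV\le\VV/2+C$, the sum of their values of $\VV$ has drift at most $-1$ outside a bounded set. The expected number of visits to that set before $\tau$ is at most $C_r$. Hence $\E\tau\le C_r\VV(\theta_0)$. For $[\phi]\le1$ and $\|\theta_0\|\le R$, the strong Markov property and (a) give
\[
|P_{2n}\phi(\theta_0)-P_{2n}\phi(0)|\le Cr+C_R\,\Prb(\tau>n)^{1/2}.
\]
For $\|\theta_0\|>R$ the left side is at most $C\|\theta_0\|\VV(\theta_0)$, which is small compared with $\VV(\theta_0)^2$ when $R$ is large. This proves \eqref{osc}.

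By \eqref{DF} and \eqref{osc}, there is $n$ with $[P_{2n}\phi]\le[\phi]/2$ for all $\phi$. Together with \eqref{easy} this gives $[P_t\phi]\le Ce^{-\gamma t}[\phi]$ for $t\ge1$.

If $\phi$ is only $1$-Lipschitz for $\rho_\eta$, let $\pi_m$ project onto the first $m$ vectors of an orthonormal basis. Average $\phi((1-1/m)\pi_m\theta+h)$ against a smooth density on $\{h\in\pi_mH:\|h\|\le1/m\}$. The resulting $C^1$ functions $\phi_m$ converge pointwise to $\phi$ and satisfy $[\phi_m]\le e^{\eta/m}$. Thus \eqref{contr} follows by duality. The Wasserstein space is complete and, by Proposition~\ref{prop:mom}, contains every invariant measure. So $\mu_0$ exists and is unique. It has full support by (c).
\end{proof}

\subsection{H\"ormander's Condition between No-Slip Plates}\label{s:hor}

Let $\XX_0$ be the span of \eqref{five}. Let $\mathcal S$ be the smallest subspace of $\XX$ that contains $\XX_0$ and is invariant under $B(\psi,\cdot)$ for every $\psi\in\XX_0$.

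\begin{Prop}\label{prop:hor}
No nonzero element of $V$ is orthogonal to $\mathcal S$. Equivalently, $\mathcal S$ is dense in $V'$.
\end{Prop}

Write $\sn=\sin\pi z$ and $\cs=\cos\pi z$. For $0\ne k\in(2\pi/\ell)\mathbb Z^2$, put
\[
\LL_k=(\partial_z^2-|k|^2)^2,\qquad G_k=\Ra|k|^2\LL_k^{-1},
\]
where the inverse takes values in $H^2_0(0,1)$. The operator $G_k$ is positive and self-adjoint on $L^2(0,1)$. Solving the Stokes equation gives
\[
M(g(z)e^{ik\cdot x})=\big(ik|k|^{-2}(G_kg)',\,G_kg\big)e^{ik\cdot x}.
\]
The letter $q$ denotes one of the four wave vectors of length $2\pi/\ell$. With $a=G_q\sn$, $\alpha=k\cdot q/|q|^2$ and $\beta=k\cdot q/|k|^2$, we obtain
\begin{align}
B(\sn,ge^{ik\cdot x})&=\pi\cs\,(G_kg)\,e^{ik\cdot x},\label{br1}\\
B(\sn e^{iq\cdot x},ge^{ik\cdot x})&=\big(ag'-\alpha a'g+\sn'G_kg-\beta\sn(G_kg)'\big)e^{i(k+q)\cdot x}.\label{br2}
\end{align}

\begin{Lem}\label{lem:eig}
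Suppose a subspace $S$ of real $L^2(0,1)$ is invariant under $\cs\,G_k$ and is not dense. Then $S^\perp$ contains a nonzero solution of
\begin{equation}\label{eig}
\LL_kp=\lambda\cs\,p,\qquad p\in H^2_0(0,1),\quad\lambda\in\mathbb R\setminus\{0\}.
\end{equation}
\end{Lem}

\begin{proof}
The injective operator $p\mapsto G_k(\cs p)$ maps $S^\perp$ into $S^\perp\cap H_0^2$. The latter is therefore a nonzero closed invariant subspace of $H_0^2$. On $H_0^2$, with the inner product $\la\LL_k\cdot,\cdot\ra$, the operator is compact and self-adjoint. Apply the spectral theorem.
\end{proof}

\begin{Lem}\label{lem:cyc}
For every $k\ne0$, the functions $(\cs\,G_k)^n\sn$, $n\ge0$, span a dense subspace of $L^2(0,1)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:eig}, it suffices to show that a solution of \eqref{eig} with $\int\sn p=0$ vanishes. Reflecting $z\mapsto1-z$, we may assume $\lambda>0$. In the variable $t=\pi z/2$, after renaming constants,
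\begin{equation}\label{eigt}
p''''-2\kappa^2p''+\kappa^4p=\lambda\cos(2t)\,p\quad\text{on }(0,\pi/2).
\end{equation}
Put $\varpi=\sin t\cos t$. By assumption $\int_0^t\varpi p$ vanishes to fourth order at both ends. Define
\[
Y=\frac1{\cos t}\int_0^t\varpi p,\qquad U=\frac{Y'}{\sin t},\qquad R=\frac Y{\cos t},\qquad X=Y\sin t=\varpi R.
\]
Then $p=U-R$. These functions are smooth on $[0,\pi/2]$. At both ends $X,Y$ vanish to at least third order and $U,R$ to at least second order, so no boundary terms arise below.

We test \eqref{eigt} with $X$. Since $\varpi''=-4\varpi$, for $f=U,R$ we have
\[
-\int\varpi ff''=\int\varpi(f'^2+2f^2),\qquad\int f''(\varpi f)''=\int\varpi(f''^2+8f'^2+8f^2).
\]
Expanding the derivatives of $X=Y\sin t$ and discarding exact derivatives gives $\int UX=0$ and $\int UX''=2\int\varpi U^2$. In the same way,
\[
\int UX''''=4\int U(Y'''-Y')\cos t=4\int\big(\varpi UU''+2UU'\cos^2t-2\varpi U^2\big)=4\int\varpi UU''.
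\]
Consequently
\begin{align*}
\int pX&=-\int\varpi R^2,\qquad\qquad\int pX''=\int\varpi\,(2U^2+R'^2+2R^2),\\
\int pX''''&=-\int\varpi\,(4U'^2+8U^2+R''^2+8R'^2+8R^2).
\end{align*}
The left side of \eqref{eigt}, tested with $X$, is therefore nonpositive. On the right side,
\[
\int\cos(2t)\,pX=\int\cos(2t)\,(YY'-Y^2\tan t)=\int(\sin2t-\cos2t\tan t)\,Y^2=\int Y^2\tan t.
\]
Since $\lambda>0$, we conclude that $Y=0$, and hence $p=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hor}]
Let $S_k$ be the space of real $g$ such that $g(z)e^{ik\cdot x}$ lies in the complexification of $\mathcal S$. For $k\ne0$ it is invariant under $\cs\,G_k$, by \eqref{br1}. Thus each $S_q$ is dense in $L^2(0,1)$, by Lemma~\ref{lem:cyc}.

\emph{Nonzero wave numbers.} Suppose that $k\ne0$, $k+q\ne0$, and that $S_k$ is dense while $S_{k+q}$ is not. Lemma~\ref{lem:eig} gives $0\ne p\in S_{k+q}^\perp$ with $\LL_{k+q}p=\lambda\cs p$. This equation shows that $p$ extends to an entire function. Pairing $p$ with \eqref{br2} and using the density of $S_k$ gives $(ap)'+\alpha a'p=G_k(\sn'p+\beta(\sn p)')$. Therefore
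\begin{equation}\label{five-ode}
\LL_k\big((ap)'+\alpha a'p\big)=\Ra|k|^2\big(\sn'p+\beta(\sn p)'\big).
\end{equation}
The function $a$ is a nonzero multiple of $\sn$ plus a combination of $e^{\pm|q|z}$ and $ze^{\pm|q|z}$. In particular \eqref{five-ode} holds on all of $\mathbb C$.

Take $z=iy$ with $y$ large. Then $|a|\ge ce^{\pi y}$, and every derivative of $a$ and $\sn$ is $O(e^{\pi y})$. Dividing \eqref{five-ode} by $a$ gives $p^{(5)}=\sum_{j=0}^4b_jp^{(j)}$, where every derivative of each $b_j$, including the zeroth, is bounded on this ray. Hence
\[
|p^{(j)}(iy)|\le Cm(y)\quad(0\le j\le8),\qquad m(y):=\sum_{j=0}^4|p^{(j)}(iy)|.
\]
On the other hand $p=(\lambda\cs)^{-1}\LL_{k+q}p$, and $1/\cs$ and its derivatives are $O(e^{-\pi y})$. Differentiating up to four times gives $m(y)\le Ce^{-\pi y}m(y)$. So $m$ vanishes for large $y$ and $p\equiv0$, a contradiction. By induction along the lattice, $S_k$ is dense for every $k\ne0$.

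\emph{The zero wave number.} We first check that $a>0$ on $(0,1)$. It has double zeros at both ends, so an interior zero would give five zeros, counted with multiplicity. Rolle's theorem, applied to the four factors $\partial_z\pm|q|$ of $\LL_q$, would then produce a zero of $\sn$ in $(0,1)$. Thus $a$ has one sign, and $\int a\sn>0$.

For $k=-q$, the expression \eqref{br2} equals $(ag+\sn G_qg)'$. So if $p\in H_0^1(0,1)$ is orthogonal to $S_0$, then $ap'+G_q(\sn p')=0$. Pairing with $\sn p'$ gives $\int a\sn\,p'^2\le0$, whence $p=0$.

It follows that all horizontal Fourier coefficients of an element of $V\cap\mathcal S^\perp$ vanish.
\end{proof}

\subsection{Irreducibility}\label{s:irr}

\begin{proof}[Proof of Proposition~\ref{prop:three}(c)]
Let $\Theta^h_t\theta_0$ be the solution of $\partial_t\theta=F(\theta)+h$, $\theta(0)=\theta_0$. Define the cone
\[
\KK=\{h\in\XX:\ \Theta^{\lambda h}_t\theta_0\in\operatorname{supp}P_t(\theta_0,\cdot)\text{ for all }\lambda\ge0,\ t>0,\ \theta_0\in H\},
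\]
and put $E=\KK\cap(-\KK)$. By continuous dependence, $\KK$ is closed in $\XX$ for the $V'$ norm. Wiener measure has full support, so $\XX_0\subset E$. By the Feller and Markov properties, $\Theta_t^h\theta_0\in\operatorname{supp}P_t(\theta_0,\cdot)$ also for every step function $h$ with values in $\KK$.

\emph{Step 1: averaging.} Let $\zeta\in\XX$. Suppose that $a_n\to0$ weak-$*$ in $L^\infty(0,t)$ and $h_n\to h$ weakly in $L^2(0,t;H)$. Then the solutions of
\begin{equation}\label{avg}
\partial_s\vartheta_n=F(\vartheta_n)-a_nB(\vartheta_n,\zeta)+h_n,\qquad\vartheta_n(0)=\theta_0,
\end{equation}
converge to $\Theta^h\theta_0$ in $C([0,t];H)$. Indeed, the energy estimate bounds them in $L^\infty_tH\cap L^2_tV$. By \eqref{bil} and \eqref{heat} they are precompact in $C_tH$, and every limit solves the limiting equation.

Taking $a_n=0$ and letting $h_n$ alternate rapidly between two elements of $\KK$ shows that $\KK$ is convex. Hence $E$ is a linear space. We also claim that
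\begin{equation}\label{minusQ}
\zeta\in E\quad\Longrightarrow\quad-Q(\zeta)\in\KK.
\end{equation}
Let $a_1$ be continuous, piecewise linear and $t$-periodic, with $a_1(0)=0$, mean zero and mean square $\lambda$. Put $a_n(s)=a_1(ns)$. The control $a_n'\zeta$ is a step function with values in $\KK$. The function $\vartheta_n=\Theta^{a_n'\zeta}\theta_0-a_n\zeta$ solves \eqref{avg} with
\[
h_n=a_n(\Delta\zeta+\Rb\,G\zeta)-a_n^2Q(\zeta)\rightharpoonup-\lambda Q(\zeta).
\]
Since $a_n(t)=0$, this proves \eqref{minusQ}.

\emph{Step 2: the forced wave numbers.} As $Q(\sn)=0$, for $\psi\in E$ we have
\[
-Q(n\sn\pm n^{-1}\psi)=\mp B(\sn,\psi)-n^{-2}Q(\psi)\in\KK.
\]
Letting $n\to\infty$ gives $B(\sn,\psi)\in E$. By \eqref{br1} and Lemma~\ref{lem:cyc}, $E$ contains $g\cos(q\cdot x)$ and $g\sin(q\cdot x)$ for every $g\in C_c^\infty(0,1)$.

\emph{Step 3: horizontally uniform forces.} A direct computation gives
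\[
Q(g\cos(q\cdot x))+Q(g\sin(q\cdot x))=(g\,G_qg)'.
\]
Taking $g=\LL_q\varphi$, we find $-(\varphi\LL_q\varphi)'\in\KK$ for all $\varphi\in C_c^\infty(0,1)$. Add the results for $\varphi=n^{-2}\chi\cos nz$ and $\varphi=n^{-2}\chi\sin nz$, where $\chi\in C_c^\infty(0,1)$. The sum of the two functions $\varphi\LL_q\varphi$ tends uniformly to $\chi^2$, so $-(\chi^2)'\in\KK$.

Every $f=f(z)\in\XX$ equals $-\Gamma'$ for some positive function $\Gamma$, and $\Gamma$ is an $L^2$ limit of such squares $\chi^2$. Since $\KK$ is closed for the $V'$ norm, $f\in\KK$. The same holds for $-f$, so $f\in E$.

\emph{Step 4: conclusion.} Let $E_0$ be the space of $\zeta\in\XX$ that are trigonometric polynomials in $x$ and have all their horizontal translates in $E$. Let $\zeta\in E_0$. The sum of the translates of $Q(\zeta)$ over a sufficiently fine finite grid depends only on $z$, so it lies in $E$. Using \eqref{minusQ} to remove all terms but one, we get $Q(\zeta)\in\KK$. Thus $Q(E_0)\subset E_0$, and $B(E_0,E_0)\subset E_0$ by polarization. Since $\XX_0\subset E_0$, we have $\mathcal S\subset E_0$.

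By Proposition~\ref{prop:hor}, step functions with values in $\KK$ are now dense in $L^2(0,t;V')$. Any $\theta_1\in V$ is reached at time $t$ by a control in that space: take $h=\partial_s\vartheta-F(\vartheta)$ with $\vartheta(s)=(1-s/t)e^{s\Delta}\theta_0+(s/t)\theta_1$. So the support contains $V$, and therefore equals $H$.
\end{proof}

\section{Sharp Finite Time Asymptotics}\label{s:fin}

We prove Theorem~\ref{thm:fin}. We work on $[0,t_*]$ and may assume $t_*\ge2$. The symbol $\RR$ denotes a random variable, changing from line to line, all of whose moments are bounded uniformly in $\eps$. By \eqref{mom} and \eqref{ly2}, the $L^\infty_tL^2\cap L^2_tH^1$ norms of $u,\theta,\theta^0$ are at most $\RR$. So is $\exp(C\int_0^{t_*}\|\nabla\theta^0\|)$, for any fixed $C$. Stationarity and \eqref{mom} also give, at every fixed time,
\begin{equation}\label{fixed}
\E\|\nabla u\|^2+\E\big((1+\|\theta\|^2)\|\nabla\theta\|^2\big)\le C.
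\end{equation}
Put $y=A^{-1}u$ and $n=A^{-1}\mathcal P(u\cdot\nabla u)$. The momentum equation reads
\begin{equation}\label{vy}
v=-\eps(\partial_ty+n).
\end{equation}
By duality, Sobolev embedding and interpolation,
\begin{equation}\label{nb}
\|n\|\le C\|u\|_{L^{12/5}}^2\le C\|u\|^{3/2}\|\nabla u\|^{1/2},\qquad
\|A^{1/2}n\|\le C\|u\|_{L^4}^2\le C\|u\|^{1/2}\|\nabla u\|^{3/2}.
\end{equation}

\subsection{The Temperature Corrector}

Let $\Lambda=1+\|\nabla\theta(0)\|$, which is bounded in $L^2_\omega$. The function $\theta^0-\sigma W$ has time derivative $F(\theta^0)$. It solves the heat equation with a source of $H$ norm at most $\RR(1+\|\nabla\theta^0\|)$. By \eqref{heat},
\begin{equation}\label{reg1}
\|\theta^0\|_{C_tV}+\|\theta^0\|_{L^2_tH^2}+\|F(\theta^0)\|_{L^2_tH}\le\RR\Lambda.
\end{equation}
The source is then bounded by $\RR\Lambda$ in $L^\infty_tH$. Duhamel's formula and the embedding $H^{7/4}\subset W^{1,4}$ give
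\begin{equation}\label{reg2}
\|\nabla\theta^0(t)\|_{L^4}\le\RR\Lambda\,t^{-3/8}.
\end{equation}

Let $T^0=\theta^0+\Rb(1-z)$. The difference $\varphi=\theta-\theta^0$ satisfies
\[
\partial_t\varphi+u\cdot\nabla\varphi=\Delta\varphi-M\varphi\cdot\nabla T^0-v\cdot\nabla T^0,\qquad\varphi(0)=0.
\]
To remove the time derivative in \eqref{vy}, define
\[
\chi(t)=y(t)\cdot\nabla T^0(t)-\sum_j\int_0^ty\cdot\nabla\sigma_j\,dW^j,\qquad\psi=\eps^{-1}\varphi-\chi.
\]
By \eqref{vy}, $y\in H^1_tH_1$. The product rule gives $\partial_t\chi=\partial_ty\cdot\nabla T^0+y\cdot\nabla F(\theta^0)$ in distributions. Therefore
\begin{gather}
\partial_t\psi+u\cdot\nabla\psi=\Delta\psi-M\psi\cdot\nabla T^0+f,\qquad\psi(0)=-\chi(0),\label{psi}\\
f=\Delta\chi-M\chi\cdot\nabla T^0-y\cdot\nabla F(\theta^0)+n\cdot\nabla T^0-u\cdot\nabla\chi.\notag
\end{gather}

The field $y$ vanishes on the plates, and $\|y\|_{L^\infty_tH^2}\le\RR$. By the Burkholder--Davis--Gundy inequality, the stochastic integral in $\chi$ is at most $\RR$ in $C_tV$. So \eqref{reg1} and \eqref{reg2} give
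\[
\|\chi\|_{C_tH}+\|\chi\|_{L^2_tV}\le\RR\Lambda,\qquad\|\chi(t)\|_{L^4}\le\RR\Lambda\,t^{-3/8}.
\]
Since $M\chi$, $y$ and $u$ are divergence free,
\[
\|f\|_{V'}\le C\big(\|\nabla\chi\|+\|\chi\|\|T^0\|+\|y\|_{L^\infty}\|F(\theta^0)\|+\|n\|\|\nabla T^0\|_{L^3}+\|u\|_{L^4}\|\chi\|_{L^4}\big).
\]
The first four terms are at most $\RR\Lambda$ in $L^2_t$. For the fourth, both factors lie in $L^4_t$, by \eqref{nb} and \eqref{reg1}. The last term is at most $\RR\Lambda\Gamma$ in $L^2_t$, where
\[
\Gamma^2=\int_0^{t_*}t^{-3/4}\|\nabla u(t)\|^{3/2}\,dt.
\]
By Minkowski's inequality and \eqref{fixed}, $\Gamma$ is bounded in $L^{8/3}_\omega$.

Although $u$ is only a weak solution, the energy identity holds for \eqref{psi}, by Lemma~\ref{lem:en}. With \eqref{bil} it gives
\[
\frac d{dt}\|\psi\|^2\le C(1+\|\nabla\theta^0\|)\|\psi\|^2+C\|f\|_{V'}^2.
\]
Gronwall's inequality yields $\sup_t\|\varphi\|\le\eps\RR\Lambda(1+\Gamma)$. Since $\frac12+\frac38<\frac89$, H\"older's inequality proves the first bound in \eqref{fin1}. The second follows from the first and
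\[
\|\theta^0(t)-\theta^0(s)\|\le|t-s|^{1/2}\|F(\theta^0)\|_{L^2_tH}+C|W(t)-W(s)|.
\]

\subsection{The Gaussian Part of the Velocity}

The adjoint $M^*$ maps $H_1$ into $H^2\cap V$. Testing the temperature equation with functions in its range gives
\begin{equation}\label{dM}
d(M\theta)=h\,dt+M\sigma\,dW,\qquad\|h\|\le C(1+\|u\|_{L^3})(1+\|\theta\|).
\end{equation}
In particular $\|h\|_{L^4_tH_1}\le\RR$. Subtracting \eqref{dM} from the equation for $du$, we find
\[
v(t)=e^{-tA/\eps}v(0)+Z(t)+r(t),\qquad\partial_tr+\eps^{-1}Ar=g:=-An-h,\quad r(0)=0.
\]
We use maximal regularity in Hilbert spaces \cite{dS}: for $1<p<\infty$, the solution of $\partial_tr+Ar=g$, $r(0)=0$, satisfies $\|Ar\|_{L^p_tH_1}\le C_p\|g\|_{L^p_tH_1}$ on $(0,\infty)$. Rescaling time, applying powers of $A$ and using \eqref{nb}, we obtain
\[
\|A^{1/2}r\|_{L^{4/3}_tH_1}\le C\eps\|A^{-1/2}g\|_{L^{4/3}_tH_1}\le\eps\RR,\qquad
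\|r\|_{L^4_tH_1}\le C\eps\|A^{-1}g\|_{L^4_tH_1}\le\eps\RR.
\]
Also $\|e^{-tA/\eps}v(0)\|_{H^1}\le\eps\RR$ for $t\ge1$. Hence
\[
\int_1^2\E\Big(\|\eps^{-1}(v-Z)\|_{H^1}^{4/3}+\|\eps^{-1}(v-Z)\|^4\Big)dt\le C.
\]
A suitable choice of $t_\eps$ gives \eqref{fin2}, and Theorem~\ref{thm:fin} is proved.\qed

\section{The Nusselt Number and Optimality of the Rates}\label{s:obs}

In this section processes are evaluated at $t_\eps$ unless stated otherwise. Thus $(u,\theta)$ has law $\mu_\eps$, $v=Z+w$, and $\|v\|_{L^4_\omega H_1}\le C\sqrt\eps$. Although $Z$ has size $\sqrt\eps$, its correlation with the temperature is smaller.

\begin{Lem}\label{lem:dec}
Let $\eta$ be small. If $\Phi:H\to H_1$ is $1$-Lipschitz for $\rho_\eta$, then $|\E\la\Phi(\theta),AZ\ra|\le C\eps$.
\end{Lem}

\begin{proof}
Let $s_j=\max(t_\eps-j\eps,0)$. Write $Z=\sum_{j\ge0}Z_j$, where $Z_j$ is the part of the integral \eqref{vZ} over $[s_{j+1},s_j]$. Then $Z_j$ is centered and independent of $\theta(s_{j+1})$, and $\|AZ_j\|_{L^{18}_\omega H_1}\le C\sqrt\eps\,e^{-j}$. Use \eqref{comp}, \eqref{fin1} and H\"older's inequality with exponents $18$, $9/8$, $18$. This gives
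\[
|\E\la\Phi(\theta),AZ\ra|\le\sum_j\big|\E\la\Phi(\theta(t_\eps))-\Phi(\theta(s_{j+1})),AZ_j\ra\big|\le C\sum_j\sqrt{(j+1)\eps}\,\sqrt\eps\,e^{-j}\le C\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and Corollary~\ref{cor:Nu}]
By Taylor's formula,
\[
\big|\phi(u,\theta)-\phi(L\theta)-\la\nabla_u\phi(L\theta),Z+w\ra\big|\le\RR\|v\|^2.
\]
The right side and the term containing $w$ have expectation $O(\eps)$. So does the term containing $Z$, by Lemma~\ref{lem:dec} applied to a multiple of $A^{-1}\nabla_u\phi(L\theta)$. Finally $\phi\circ L$ is Lipschitz for $\rho_\eta$, so the first upper bound in \eqref{rates} gives \eqref{obs}. The corollary is the case $\phi=\la u_3,\theta\ra=\la u_3,T\ra$.

For \eqref{exact}, use \eqref{full}, \eqref{dM} and It\^o's formula, applied first to spectral projections of $A$. Note that $\la Av,M\theta\ra=\Ra\la v_3,\theta\ra$ and $-\la u\cdot\nabla u,M\theta\ra=\la u\cdot\nabla M\theta,v\ra$. We obtain
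\[
d\Big(\la u,M\theta\ra-\frac12\|M\theta\|^2\Big)
=\Big(-\frac{\Ra}\eps\la v_3,\theta\ra-\frac12\sum_j\|M\sigma_j\|^2+\la u\cdot\nabla M\theta+h,v\ra\Big)dt+\la v,M\sigma\,dW\ra.
\]
Integrate over $[0,1]$ and take expectations. The left side contributes zero, by stationarity. The last drift term is bounded by $C(1+\|u\|_{L^3})(1+\|\theta\|)\|v\|$, whose expectation is $O(\sqrt\eps)$. This proves \eqref{exact}. The constant $c_*$ is positive because $M$ does not vanish on $\XX_0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in \eqref{rates}]
\emph{The joint law.} Choose an eigenfunction $e$ of $A$ with $\la M\sigma_j,e\ra\ne0$ for some $j$. The centered Gaussian variable $\la Z,e\ra$ has variance at least $c\eps$. The function $|\la u-M\theta,e\ra|$ is Lipschitz for $\tilde\rho_\eta$ and vanishes on the range of $L$. Hence
\[
\tilde\rho_\eta(\mu_\eps,L\mu_0)\ge c\,\E|\la Z+w,e\ra|\ge c\sqrt\eps-C\eps.
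\]

\emph{The temperature.} We transfer \eqref{exact} to the temperature marginal through the mean heat balance. Take $\zeta_\delta\in C_c^\infty(0,\delta)$ with integral $1$ and $0\le\zeta_\delta\le2/\delta$. Put
\[
f(z)=\int_0^z(1-\zeta_\delta),\qquad\Psi(\theta)=\la\theta,f''\ra+\la f'G\theta,\theta\ra.
\]
Then $f\in\XX$. Test the temperature equations with $f$ and use stationarity. This gives $\int\Psi\,d\mu_0=0$ and $\E(\la\theta,f''\ra+\la f'u_3,\theta\ra)=0$. Therefore
\begin{equation}\label{flux}
\int\Psi\,d(\Pi\mu_\eps)-\int\Psi\,d\mu_0=-\E\la v_3,\theta\ra+\E\la\zeta_\delta Z_3,\theta\ra+\E\la\zeta_\delta w_3,\theta\ra.
\end{equation}
We bound the last two terms with constants independent of $\delta$.

If $a\in D(A)$, then $a_3=\partial_za_3=0$ at $z=0$, so $\|\zeta_\delta a_3\|\le C\delta\|Aa\|$. Thus the linear map $\theta\mapsto A^{-1}\mathcal P(\zeta_\delta\theta\hk)$ has norm at most $C\delta$. By Lemma~\ref{lem:dec}, the second term in \eqref{flux} is at most $C\delta\eps$ in absolute value.

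Poincar\'e's inequality in the layer $\{z<\delta\}$ gives
\[
\|\zeta_\delta w_3\|\le C\|\nabla w\|,\qquad\|\theta\|^4_{L^2(z<\delta)}\le\delta^2\|\theta\|^2\|\nabla\theta\|^2.
\]
By \eqref{fin2} and \eqref{fixed}, the third term is at most $C\delta^{1/2}\eps$ in absolute value.

Fix $\delta$ small. By \eqref{exact}, the right side of \eqref{flux} is at least $c_*\eps/2$ for small $\eps$. Since $\Psi$ is Lipschitz for $\rho_\eta$, we get $\rho_\eta(\Pi\mu_\eps,\mu_0)\ge c\eps$.
\end{proof}

\appendix

\section{Moment Bounds for Leray Solutions}\label{a:mom}

We first record a standard renormalization argument.

\begin{Lem}\label{lem:en}
Let $u\in L^2_tH_1$ and $f\in L^2_tV'$. Suppose $\psi\in L^2_tV$ is weakly continuous in $H$ and solves $\partial_t\psi+u\cdot\nabla\psi=f$. Then $\|\psi(t)\|^2=\|\psi(0)\|^2+2\int_0^t\la f,\psi\ra\,ds$ for all $t$.
\end{Lem}

\begin{proof}
Define $\beta_m$ by $\beta_m(0)=0$ and $\beta_m'(r)=\max(-m,\min(r,m))$. Extend $\psi$ in time by reflection and let $\psi_\kappa$ be its time mollifications. Then $\psi_\kappa\to\psi$ in $L^2_tV$ and $\partial_t\psi_\kappa\to\partial_t\psi$ in $L^2_tV'+L^1_tL^1$. The chain rule for $\int\beta_1(\psi_\kappa-\psi_{\kappa'})$ shows that $\psi_\kappa\to\psi$ in $C_tL^1$. We may therefore pass to the limit in the chain rule for $\int\beta_m(\psi_\kappa)$. Since $\int u\cdot\nabla\beta_m(\psi)=0$, we obtain
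\[
\int_{\mathcal D}\beta_m(\psi(t))-\int_{\mathcal D}\beta_m(\psi(0))=\int_0^t\la f,\beta_m'(\psi)\ra\,ds.
\]
Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
We treat $\eps\in[0,1]$ at once, with $u=M\theta$ if $\eps=0$. We use a background profile, as in \cite{DC}. Choose a smooth $b(z)$ with $b(0)=b(1)=0$, $b'=\Rb$ on $[\delta,1-\delta]$, and $|\Rb-b'|\le C/\delta$. Put $\xi=\theta-b$. Apply Lemma~\ref{lem:en} to $\xi-\sigma W$ and It\^o's formula to $2\la\xi,\sigma W\ra-\|\sigma W\|^2$. Adding the results gives
\[
d\|\xi\|^2+2\|\nabla\xi\|^2dt=\big(2\la b''+(\Rb-b')u_3,\xi\ra+1\big)dt+dm,\qquad dm=2\la\xi,\sigma\,dW\ra.
\]
Poincar\'e's inequality in the two layers gives $|\la(\Rb-b')u_3,\xi\ra|\le C\delta\|\nabla u\|\|\nabla\xi\|$. Since $\la b,u_3\ra=0$, \eqref{leray} implies
\begin{equation}\label{uin}
\eps\frac d{dt}\|u\|^2+\|\nabla u\|^2\le\Ra^2\|\xi\|^2.
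\end{equation}
Put $\EE=\|\xi\|^2+\eps\Ra^{-2}\|u\|^2$ and $\GG=\|\nabla\xi\|^2+\Ra^{-2}\|\nabla u\|^2$. For a fixed small $\delta$ we obtain
\begin{equation}\label{Ein}
d\EE+\tfrac12\GG\,dt\le C\,dt+dm,\qquad\GG\ge\pi^2\EE\ge8\EE,\qquad d\la m\ra\le4\EE\,dt.
\end{equation}
For $\eps>0$, these inequalities can be integrated against smooth positive weights from any Lebesgue point of $\|u\|^2$. The final time is arbitrary, by weak lower semicontinuity. By Fubini's theorem some deterministic time is almost surely a Lebesgue point, and we take it as the origin.

From \eqref{Ein} we get
\begin{gather*}
\EE(t)\le e^{-3t}\EE(0)+C+\int_0^te^{-3(t-s)}(dm-\EE\,ds),\\
\EE(t)+\frac14\int_0^t\GG\,ds\le\EE(0)+Ct+m(t)-\frac12\la m\ra(t).
\end{gather*}
Apply the exponential supermartingale bound to the first inequality. Apply $\Prb(\sup(m-\frac12\la m\ra)\ge r\mid\mathcal F_0)\le e^{-r}$ to the second. For $\eta\le1/2$ this gives
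\begin{equation}\label{cond}
\E\big(e^{\eta\EE(t)}\mid\mathcal F_0\big)\le Ce^{\eta e^{-3t}\EE(0)},\qquad
\E\Big(\sup_{s\le t}e^{\eta\EE(s)+\frac\eta4\int_0^s\GG}\Bigm|\mathcal F_0\Big)\le C_te^{\eta\EE(0)}.
\end{equation}
For $\eps=0$ these imply \eqref{ly1} and \eqref{ly2}.

For a stationary solution put $X=e^{\EE(0)/2}$. By \eqref{cond}, $\E(e^{\EE(1)/2}\mid\mathcal F_0)\le X/2+C$. Stationarity and Jensen's inequality then give
\[
\E\big(X\wedge R-(X/2+C)\wedge R\big)\le0\qquad(R>0).
\]
The integrand is at least $-C$, so Fatou's lemma gives $\E X\le2C$. This covers invariant measures of \eqref{lim} as well.

For $\eps>0$, \eqref{uin} gives
\[
\|u(t)\|^2\le e^{-t/\eps}\|u(0)\|^2+\frac{\Ra^2}\eps\int_0^te^{-(t-s)/\eps}\|\xi(s)\|^2ds.
\]
Apply Jensen's inequality to the integral and let $t\to\infty$. The first term tends to zero and the law of $u(t)$ is fixed, so $\E\exp(\|u\|^2/(2\Ra^2))\le C$. The same inequality gives $\sup_{[0,t]}\|u\|^2\le\|u(0)\|^2+\Ra^2\sup_{[0,t]}\|\xi\|^2$. Together with \eqref{cond} this proves \eqref{mom}.

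Existence follows from the usual stationary Galerkin construction \cite{FG,FGRW}, carried out in the variables $(u,\xi)$, which preserves \eqref{Ein}. The Galerkin velocities satisfy the energy equality. Their strong convergence in $L^2_tL^2$ and lower semicontinuity give \eqref{leray} in the limit.
\end{proof}

\section{The Gradient Bound}\label{a:grad}

Let $J=J_{0,1}$ and $\mathcal U=L^2(0,1;\mathbb R^N)$. For $h\in\mathcal U$, the derivative of $\theta(1)$ with respect to $W$ in the direction $\int_0^\cdot h$ is
\[
\mathcal Ah=\int_0^1J_{s,1}\sigma h(s)\,ds.
\]
By \eqref{bil} and \eqref{heat}, $J$ maps $H$ boundedly into $V$, so it is compact on $H$.

\begin{Lem}\label{lem:range}
For every $\theta_0\in H$, the range of $\mathcal A$ is almost surely dense in $H$.
\end{Lem}

\begin{proof}
Fix a path $W$ whose quadratic covariations along dyadic partitions equal $\delta_{ij}t$. Let $p_1$ be orthogonal to the range, and put $p(s)=J_{s,1}^*p_1$. Then $p\in C_tH\cap L^2_tV$ solves
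\[
-\partial_sp=\Delta p+\Rb\,Gp+M\theta\cdot\nabla p-M^*(p\nabla\theta).
\]
Here $\|M^*(p\nabla\theta)\|\le C\|p\|\|\nabla\theta\|$, by \eqref{bil}. By \eqref{heat}, both $p$ and $\vartheta=\theta-\sigma W$ lie in $H^1_tH\cap C_tV$ on compact subintervals of $(0,1)$.

Let $\mathcal N=\{\psi\in\XX:\la p(s),\psi\ra=0\text{ for all }s\}$. This space contains every $\sigma_j$. For $\psi\in\mathcal N$, differentiating $\la p(s),\psi\ra$ gives
\[
\sum_ja_j(s)W^j(s)=a_0(s),\qquad a_j=\la p,B(\sigma_j,\psi)\ra,\quad a_0=\la p,\Delta\psi+\Rb\,G\psi-B(\vartheta,\psi)\ra.
\]
By the two bounds in \eqref{bil}, $a_0,\dots,a_N$ are locally absolutely continuous. The dyadic quadratic variations of the two sides on a compact subinterval $I$ are therefore $\int_I\sum_{j\ge1}a_j^2$ and $0$. This computation is pathwise, so adaptedness is not needed. Hence $B(\sigma_j,\psi)\in\mathcal N$ for all $j$, and $\mathcal S\subset\mathcal N$. Proposition~\ref{prop:hor} gives $p=0$ on $(0,1)$, so $p_1=0$.
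\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}(b)]
Fix $\theta_0\in H$ and $\delta>0$. Let $(R_n)$ be a norm dense sequence in the finite rank operators from $H$ to $\mathcal U$. By compactness of $J$ and Lemma~\ref{lem:range}, almost surely $\|J-\mathcal AR_n\|<\delta$ for some $n$. Let $\Omega_n$ be the event that $n$ is the first such index. For large $m$, the random operator $\sum_{n\le m}1_{\Omega_n}R_n$ makes the mean square error less than $2\delta^2$.

Approximate $1_{\Omega_n}$ in $L^4_\omega$ by smooth functions $f_n$ of finitely many values of $W$, bounded with bounded derivatives. Since $\|\mathcal A\|\in L^4_\omega$, we can arrange that $R=\sum_{n\le m}f_nR_n$ satisfies
\[
\E\|J-\mathcal AR\|^2<4\delta^2.
\]
The operators $J$ and $\mathcal A$ are norm continuous in the initial value, with locally bounded moments by Proposition~\ref{prop:three}(a). So this inequality persists, with the same $R$, in a neighborhood of $\theta_0$.

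For $\phi\in C_b^1(H)$ and $\xi\in H$, Gaussian integration by parts gives
\[
\la\nabla P_1\phi,\xi\ra=\E\la\nabla\phi(\theta(1)),(J-\mathcal AR)\xi\ra
+\E\Big[\phi(\theta(1))\sum_{n\le m}\Big(f_n\int_0^1R_n\xi\cdot dW-D_{R_n\xi}f_n\Big)\Big],
\]
where $D_h$ is the derivative in the direction $\int_0^\cdot h$. The finite sum has $L^2_\omega$ norm at most $C\|\xi\|$. In the neighborhood we thus have
\[
\|\nabla P_1\phi\|\le2\delta\,(P_1\|\nabla\phi\|^2)^{1/2}+C\,(P_1\phi^2)^{1/2}.
\]
By a finite cover this holds on $K$, with $C=C_{K,\delta}$. By truncation it extends to all $\phi$ with $[\phi]<\infty$. Apply it to $\phi$ minus a constant, use that $P_1\VV^4$ is bounded on $K$, and rename $\delta$.
\end{proof}

\end{document}
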